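\documentclass[epj,nopacs]{svjour}
\usepackage{amsmath,amssymb,amsfonts,latexsym}
\newcommand{\E}{\mathbf{E}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\im}{\mathop{\rm Im}\nolimits}
\begin{document}
\title{Steady-state quantum electrodynamics of unbounded inhomogeneous anisotropic media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
%
\abstract{
In this work we study when the electromagnetic (EM) field, coupled to inhomogeneous anisotropic absorbing matter, forgets its initial state. We first obtain the long-time limit of the closed time path (CTP) generating functional for bodies of any shape, bounded or not, with any bounded temperature profile. The field's initial conditions enter this limit only through an orthogonal projection. Whether the projection vanishes depends on the region occupied by the matter, but not on its permittivity. Then, we consider a vacuum gap or channel whose half-width $a(r)$ grows regularly with the distance $r$, with an exponent smaller than one. For the full Maxwell equations, allowing rough walls and arbitrary bodies in a bounded region, we prove that the initial state is forgotten if and only if $\int^{\infty}dr/a(r)^{3}$ diverges. For $a\sim r^{\gamma}$ the threshold is $\gamma=1/3$. Thus a vacuum region containing arbitrarily large balls may keep no memory, while the memory may survive although almost every straight ray ends in absorbing matter. The same criterion decides whether the Green tensor identity on which the Langevin noise formalism rests holds without an additional term.
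}
\maketitle
%
\section{Introduction}

The subject of this paper is the long-time regime of the quantum electromagnetic (EM) field in an inhomogeneous, anisotropic and absorbing medium that may extend to infinity. Lifshitz theory \cite{Lifshitz} and its nonequilibrium extensions \cite{Antezza} assume a steady state and compute it from the fluctuating sources in the matter. A first principles treatment has to show that such a state is reached, and to decide whether those sources determine it.

In Ref.~\cite{RL}, Rubio L\'opez and Lombardo derived the closed time path (CTP) generating functional for this problem. They found that the Hadamard propagator has a contribution from the matter and another one from the field's initial conditions. They took the long-time limit for a homogeneous isotropic medium filling all space, where the second contribution disappears, and suggested that it survives when there are vacuum regions. In Ref.~\cite{LMRT} it was shown to disappear also for two homogeneous half-spaces separated by a flat gap, and its survival was attributed to dissipationless regions of infinite size. This rule was worked out for a one-dimensional scalar field in Ref.~\cite{RL2}.

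The same question appears in macroscopic quantum electrodynamics. The Langevin noise formalism \cite{DKW,Philbin} writes the field in terms of matter sources alone. For finite bodies in vacuum, scattering modes must be added \cite{DiStefano,Drezet,Dorier,Ciattoni1,Ciattoni2}, or, equivalently, fluctuations entering through a distant boundary \cite{Agarwal,Wang}. Recently, Ciattoni proved that the scattering modes are absent when the lossy medium fills all space \cite{Ciattoni3}. The cases that have been decided are therefore finite bodies, planar arrangements and absorption everywhere. We know of no criterion when both the matter and the vacuum are unbounded and there is no planar symmetry.

Here we obtain three results. First, we prove the convergence of the generating functional for an arbitrary measurable distribution of matter, with principal axes that may change from point to point, and we identify the surviving part of the initial conditions [Eq.~(\ref{Zlim})]. Second, we prove that its presence does not depend on the absorbing material. Third, and this is the main result, we find a necessary and sufficient condition for widening gaps and channels of half-width $a(r)$: under the assumptions (\ref{profile}) and (\ref{walls}) below, the initial state is forgotten exactly when
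\begin{equation}
\int^{\infty}\frac{dr}{a(r)^{3}}=\infty .
\label{criterion}
\end{equation}
In particular, the rule of Refs.~\cite{LMRT,RL2} does not extend to nonplanar geometries.

Several ingredients are borrowed. The power in Eq.~(\ref{criterion}) is suggested by the $a^{-3}$ attenuation of low-order modes in straight hollow dielectric guides, found by Marcatili and Schmeltzer \cite{MS}, although we use no mode expansion or adiabatic approximation. The self-adjoint description of absorbing media follows Refs.~\cite{HB,Tip,FS}. The construction of nonequilibrium steady states by scattering theory follows Ruelle \cite{Ruelle}. We use Kato's theory of smooth perturbations \cite{Kato}, applied to damped waves by Mochizuki \cite{Mochizuki}. Our geometric estimates use Morawetz multipliers \cite{Morawetz}, which have been applied to nonabsorbing waveguides in Refs.~\cite{DR,CD}, and one of them is modeled on the $r^{p}$ method of Dafermos and Rodnianski \cite{DafRod}.

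The paper is arranged as follows. In Section~2 we present the model and its generating functional. In Section~3 we take the long-time limit in an arbitrary geometry. Section~4 contains the proof of the criterion, and Section~5 our conclusions. We use Heaviside-Lorentz units, with $\hbar$, $k_{B}$ and the speed of light equal to one. The letters $c$ and $C$ denote positive constants.

\section{CTP Generating Functional for the Field - Matter System}

Let $M\subset\R^{3}$ be the measurable set occupied by the matter. In the model of Ref.~\cite{RL}, each point of $M$ carries a polarization oscillator coupled to a bath. We describe this linear system by its normal mode amplitudes $\psi(\x,\nu)\in\mathbb{C}^{3}$, $\nu\in\R$ \cite{HB,Tip,FS}. The equations of motion are
\begin{gather}
\dot{\E}=\nabla\times\B-\J\psi,\qquad \dot{\B}=-\nabla\times\E,\nonumber\\
\dot{\psi}=-i\nu\psi+\alpha\E,\qquad \J\psi=\int d\nu\,\alpha\psi .
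\label{motion}
\end{gather}
The matrix $\alpha(\x,\nu)$ is measurable, real, symmetric, even in $\nu$, and zero outside $M$. The permittivity tensor is
\begin{equation}
\varepsilon(\x,z)=1+\int d\nu\,\frac{\alpha(\x,\nu)^{2}}{\nu^{2}-z^{2}},
\end{equation}
so that $\pi\alpha^{2}=\nu\im\varepsilon$.

We call a \emph{band} a compact interval $I$ of positive length that does not contain $0$, and we put $\omega_{I}=\max_{I}|\omega|$. Our assumptions on the material are, uniformly in $\x\in M$,
\begin{gather}
\int d\nu\,(1+\nu^{-2})|\alpha|^{2}\le C,\label{M1}\\
|z(\varepsilon(\x,z)-1)|\le C\quad\text{for }\im z>0,\label{M2}\\
\alpha^{2}\ge c_{I}>0\quad\text{on each band }I.\label{M3}
\end{gather}
Note that (\ref{M2}) makes $\alpha$ bounded. These conditions describe an insulator that absorbs at every nonzero frequency. They hold for the ohmic model $\varepsilon=1+\lambda^{2}(\Omega^{2}-z^{2}-iz\Gamma)^{-1}$ if $\lambda(\x)$ and the eigenvalues of the real symmetric matrices $\Omega(\x)$, $\Gamma(\x)$ stay in a compact subset of $(0,\infty)$. No continuity in $\x$ and no common Fresnel basis are required.

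We write $w=(\E,\B)$ and $u=(w,\psi)$, in the Hilbert space $\Hs=L^{2}(\R^{3})^{6}\oplus L^{2}(M\times\R)^{3}$. Then Eq.~(\ref{motion}) reads $\dot{u}=-iLu$, with
\begin{equation}
Lu=L_{\rm d}u+(-i\J\psi,0,i\alpha\E),\qquad L_{\rm d}=L_{0}\oplus\nu ,
\end{equation}
where $L_{0}w=(i\nabla\times\B,-i\nabla\times\E)$. The coupling is bounded and symmetric, so $L$ is self-adjoint on the domain of the decoupled operator $L_{\rm d}$. The kernel of $L$ consists of the vectors with $\E,\B$ longitudinal and $\psi=-i\alpha\E/\nu$. We denote its orthogonal complement by $\Hs_{*}$, and the spectral subspace of a band by $\Hs_{I}$. The spaces $\Hs_{I}$ span a dense subspace of $\Hs_{*}$.

To quantize, we use the dipolar form of the interaction, one of the two forms discussed in Ref.~\cite{RL}. The field variables are then the transverse operators $\widehat{\mathbf{D}}$ and $\widehat{\B}$, so an uncorrelated initial state respects Gauss's law. Test vectors are called real if $w$ is real and $\psi(-\nu)=\psi(\nu)^{*}$. Let $\Phi_{\rm F}(w)$ be $(\widehat{\mathbf{D}},\widehat{\B})$ smeared with $w$, and let $\Phi_{\rm M}(\xi)$ be $\widehat{\psi}$ smeared with $\xi$. The two families commute with each other, and their own commutators are $\langle w,L_{0}w'\rangle$ and $\langle\xi,\nu\xi'\rangle$. Since $\widehat{\E}=\widehat{\mathbf{D}}-i\int d\nu\,\alpha\widehat{\psi}/\nu$, the operator $(\widehat{\E},\widehat{\B},\widehat{\psi})$ smeared with $u$ is
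\begin{equation}
\Phi(u)=\Phi_{\rm F}(w)+\Phi_{\rm M}(\psi+i\alpha\E/\nu).
\label{split}
\end{equation}
It satisfies $[\Phi(u),\Phi(u')]=\langle u,Lu'\rangle$ and vanishes on $\ker L$.

At the initial time $t_{\rm i}$ we take a product state of field and matter such that
\begin{align}
\langle\Phi_{\rm F}(w)^{2}\rangle&\le C(\|w\|^{2}+\|L_{0}w\|^{2}),\nonumber\\
\langle\Phi_{\rm M}(\xi)^{2}\rangle&\le C(\|\xi\|^{2}+\|\nu\xi\|^{2}).
\label{moments}
\end{align}
This allows non-Gaussian states, and radiation of infinite total energy filling all space. The matter is taken in local equilibrium at a bounded temperature $T(\x)\ge0$, i.e., in the centered Gaussian state with variance $\langle\xi,\Theta\xi\rangle$, where
\begin{equation}
\Theta(\x,\nu)=\frac{\nu}{2}\coth\frac{\nu}{2T(\x)} .
\end{equation}
We may also take any matter state that relaxes to this one in the absence of the field, in the sense that the characteristic function and second moment of $\Phi_{\rm M}(e^{i\nu t}\xi)$ tend to their equilibrium values as $t\to\infty$.

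We couple real, smooth, compactly supported sources $\f,\f'$ to $(\widehat{\E},\widehat{\B})$ on the two CTP branches, so no gauge fixing is needed. Regarding $\f(t)$ as a vector of $\Hs$ with no matter component, we put $\widehat{F}_{\f}(t)=\Phi(e^{iL(t-t_{\rm i})}\f(t))$. All commutators are numbers, and therefore
\begin{align}
Z[\f,\f']&=\Big\langle\big({\rm T}e^{i\int dt\,\widehat{F}_{\f'}}\big)^{\dagger}\,{\rm T}e^{i\int dt\,\widehat{F}_{\f}}\Big\rangle\nonumber\\
&=e^{\vartheta}\,\big\langle\exp[-i\Phi(e^{-iLt_{\rm i}}u_{\Delta})]\big\rangle .
\label{Z}
\end{align}
Here $\Delta\f=\f'-\f$, $\Sigma\f=(\f+\f')/2$, and
\begin{gather}
u_{\Delta}=\int dt\,e^{iLt}\Delta\f(t),\nonumber\\
\vartheta=\iint_{t>s}dt\,ds\,\langle\Delta\f(t),Le^{-iL(t-s)}\Sigma\f(s)\rangle .
\end{gather}
Eq.~(\ref{Z}) is the gauge invariant counterpart of the functional of Ref.~\cite{RL}. The retarded factor $e^{\vartheta}$ depends neither on the state nor on $t_{\rm i}$.

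\section{Long-Time Limit in an Arbitrary Geometry}

By Eq.~(\ref{Z}), the limit $t_{\rm i}\to-\infty$ is governed by
\begin{equation}
u(t)=e^{iLt}u=(\E(t),\B(t),\psi(t))
\end{equation}
as $t\to+\infty$. From now on the time dependence has this meaning, so the signs of the time derivatives in Eq.~(\ref{motion}) are reversed.

\subsection{Absorption Estimate and Approximate Solutions}

We first bound the field inside the matter. Let $z=\omega+i\eta$ with $\omega\in I$ and $0<|\eta|<1$. Let $(L-z)u=(\mathbf{e},0,0)$ with $\mathbf{e}$ supported in $M$. Then $\psi=-i\alpha\E/(\nu-z)$, and (\ref{M3}) on a slightly larger band gives
\begin{equation}
c\|1_{M}\E\|^{2}\le|\eta|\|\psi\|^{2}\le|\eta|\|u\|^{2}\le\|\mathbf{e}\|\|1_{M}\E\|.
\end{equation}
The last step follows from the imaginary part of $\langle u,(L-z)u\rangle$. Hence $|\eta|\|u\|^{2}\le\|\mathbf{e}\|^{2}/c$.

Kato's criterion (see \cite{Kato} and \cite[Theorem XIII.30]{RS}) states that, if $V$ is a bounded operator and $|\eta|\|V(L-z)^{-1}\|^{2}$ is uniformly bounded for these $z$, then $\int dt\,\|Ve^{iLt}u\|^{2}\le C\|u\|^{2}$ for $u\in\Hs_{I}$. We have just checked the adjoint form of the hypothesis for $Vu=1_{M}\E$.

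For the current we use
\begin{equation}
e^{-i\nu t}\psi(t)=\psi(0)-\alpha\int_{0}^{t}ds\,e^{-i\nu s}\E(s).
\label{psi}
\end{equation}
Thus $\J\psi(t)$ is the sum of $\J e^{i\nu t}\psi(0)$ and a causal convolution of $1_{M}\E$. The first term is square integrable by Plancherel's theorem, since $\alpha$ is bounded. The transfer function of the second is $iz(\varepsilon-1)$, which is bounded by (\ref{M2}). Negative times are treated in the same way. For $u\in\Hs_{I}$ we obtain
\begin{equation}
\int_{\R}dt\left(\|1_{M}\E(t)\|^{2}+\|\J\psi(t)\|^{2}\right)\le C_{I}\|u\|^{2}.
\label{smooth}
\end{equation}
The integrand is uniformly continuous. By density, it follows that
\begin{equation}
1_{M}\E(t)\to0,\quad\J\psi(t)\to0\qquad(u\in\Hs_{*}).
\label{decay}
\end{equation}

It also follows that $L$ is absolutely continuous on $\Hs_{*}$. Indeed, let $u\in\Hs_{I}$ have a singular spectral measure. For every $u'$, the function $\langle u',(L-L_{\rm d})u(t)\rangle$ is square integrable and is the Fourier transform of a singular measure, so it vanishes. Then $u(t)=e^{iL_{\rm d}t}u$. Since $L_{\rm d}$ is absolutely continuous away from zero, $u=0$.

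Next we show how to pass from approximate to exact solutions. Let $\tilde{u}(t)$, $t\ge t_{0}$, be a bounded continuous solution, in integral form, of
\begin{equation}
\partial_{t}\tilde{u}=iL\tilde{u}+(\mathbf{j},0,\alpha\mathbf{e})+h,
\label{approx}
\end{equation}
where $\mathbf{j},\mathbf{e}\in L^{2}((t_{0},\infty)\times M)^{3}$ and $\int dt\,\|h\|<\infty$. Suppose that $\tilde{u}$ is \emph{asymptotically in the band} $I$. By this we mean that it differs by $o(1)$ from a bounded function on $\R$ that contains only frequencies $e^{i\omega t}$ with $\omega\in I$.

For fixed $s$, Duhamel's formula gives $\tilde{u}(t+s)-e^{iLs}\tilde{u}(t)\to0$. Take a real $\varphi(\omega)=\int ds\,\check{\varphi}(s)e^{i\omega s}$ in $C_{c}^{\infty}(\R\setminus\{0\})$ and extend $\tilde{u}$ by zero. Dominated convergence gives
\begin{equation}
\varphi(L)\tilde{u}(t)-\int ds\,\check{\varphi}(s)\tilde{u}(t+s)\to0 .
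\label{filter}
\end{equation}
If $\varphi=1$ near $I$, this says that $\varphi(L)\tilde{u}(t)-\tilde{u}(t)\to0$. Now pair Eq.~(\ref{approx}) with $e^{iLt}\varphi(L)u'$, $\|u'\|=1$, and use (\ref{smooth}). The change of $\varphi(L)e^{-iLt}\tilde{u}(t)$ over a time interval is then bounded by $C(\|\mathbf{j}\|_{L^{2}}+\|\mathbf{e}\|_{L^{2}}+\|h\|_{L^{1}})$, with norms taken over that interval. This function therefore converges, and we conclude that
\begin{equation}
\tilde{u}(t)-e^{iLt}u\to0\quad\text{for some }u\in\Hs_{I}.
\label{match}
\end{equation}

The derivation of (\ref{filter}) used only that the source term is in $L^{1}+L^{2}$ in time. An exact solution with $u\in\Hs_{I}$ solves the decoupled equation with such a source, so (\ref{filter}) holds for it with both $L$ and $L_{\rm d}$. Subtracting and using density,
\begin{equation}
\left[\varphi(L_{\rm d})-\varphi(L)\right]u(t)\to0\qquad(u\in\Hs_{*}).
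\label{samefreq}
\end{equation}

\subsection{Steady Generating Functional and Hadamard Propagator}

By Eqs.~(\ref{psi}), (\ref{smooth}) and Plancherel's theorem, the limit
\begin{equation}
Su=\lim_{t\to\infty}e^{-i\nu t}\psi(t)
\end{equation}
exists on each $\Hs_{I}$, and hence on $\Hs_{*}$. It satisfies $Se^{iLt}=e^{i\nu t}S$.

Conversely, let $\xi$ be supported in $M\times I$. Then $\tilde{u}=(0,0,e^{i\nu t}\xi)$ solves (\ref{approx}) with $\mathbf{j}=-\J e^{i\nu t}\xi$ and no other source. The vector given by (\ref{match}) has norm $\|\xi\|$, and its scalar product with any $u'\in\Hs_{*}$ is $\langle\xi,Su'\rangle$. It is therefore $S^{\dagger}\xi$, and $S^{\dagger}$ is an isometry. Consequently
\begin{equation}
Q=1-S^{\dagger}S
\end{equation}
is an orthogonal projection in $\Hs_{*}$ that commutes with $L$. Conservation of the norm gives
\begin{equation}
\|Qu\|=\lim_{t\to\infty}\|w(t)\|\qquad(u\in\Hs_{*}).
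\label{Qnorm}
\end{equation}
Thus $Q$ selects the radiation that is never absorbed when followed into the past. We set $S=0$ and $Q=0$ on $\ker L$.

We can now take the limit in Eq.~(\ref{Z}). The vector $u=u_{\Delta}$ is in the domain of $L$, and its component in $\ker L$ can be dropped because $\Phi$ vanishes there. Applying the definition of $S$ and (\ref{decay}) to both $u$ and $Lu$, and using (\ref{M1}), we find
\begin{equation}
\big\|(1+|\nu|)\big[\psi(t)+i\alpha\E(t)/\nu-e^{i\nu t}Su\big]\big\|\to0 .
\label{matterlim}
\end{equation}
For two smeared fields $\Phi_{1},\Phi_{2}$, the Weyl relations give
\begin{equation}
\big|\langle e^{i\Phi_{1}}-e^{i\Phi_{2}}\rangle\big|\le\langle(\Phi_{1}-\Phi_{2})^{2}\rangle^{1/2}+\tfrac{1}{2}\big|[\Phi_{1},\Phi_{2}]\big|.
\end{equation}
The expectation value in (\ref{Z}) factorizes according to (\ref{split}). By (\ref{moments}) and (\ref{matterlim}), its matter factor tends to $\exp(-\frac{1}{2}\langle Su,\Theta Su\rangle)$.

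For the field factor, suppose first that $Qu=0$. Then Eq.~(\ref{Qnorm}) for $u$ and $Lu$, together with (\ref{decay}), shows that $w(t)\to0$ and $L_{0}w(t)\to0$. The field factor tends to $1$ for every state obeying (\ref{moments}).

For general $u$, let the field start in a thermal state at temperature $T_{0}$. Its variance is $\langle w,\Theta_{0}(L_{0})w\rangle$, where $\Theta_{0}(\omega)=\frac{\omega}{2}\coth\frac{\omega}{2T_{0}}$ for $\omega\ne0$ and $\Theta_{0}(0)=0$. Eqs.~(\ref{samefreq}) and (\ref{Qnorm}) give $\|\varphi(L_{0})w(t)\|\to\|\varphi(L)Qu\|$. So the spectral measure of $w(t)$ for $L_{0}$ converges vaguely, away from zero, to that of $Qu$ for $L$. The total masses converge as well, and the second moments are bounded. Since $\Theta_{0}\le C(1+|\omega|)$, the variances converge, and we arrive at
\begin{align}
\lim_{t_{\rm i}\to-\infty}Z=\exp\Big[\vartheta&-\tfrac{1}{2}\langle Su_{\Delta},\Theta\,Su_{\Delta}\rangle\nonumber\\
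&-\tfrac{1}{2}\langle Qu_{\Delta},\Theta_{0}(L)Qu_{\Delta}\rangle\Big].
\label{Zlim}
\end{align}
The same estimates give the convergence of the second moments, i.e., of the smeared Hadamard propagator. As $\Theta_{0}$ is strictly increasing in $T_{0}$, we have our first result.

\emph{For every measurable $M$, the limit (\ref{Zlim}) holds for a thermal initial field. If $Qu_{\Delta}=0$, it holds for every initial field state obeying (\ref{moments}) and does not depend on that state. If $Qu_{\Delta}\neq0$, it depends on $T_{0}$.}

To write this in terms of the Green tensor, note that the electric block of $(L-z)^{-1}$ is $z\G(z)$, where $\G(z)=(\nabla\times\nabla\times-z^{2}\varepsilon)^{-1}$. Take $u=(\mathbf{e},0,0)$ with any $\mathbf{e}\in L^{2}(\R^{3})^{3}$. We average Eq.~(\ref{psi}) with the weight $\eta e^{-\eta t}$ and let $\eta\downarrow0$. The component in $\ker L$ averages to zero, and
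\begin{equation}
(Su)(\nu)=-i\nu\,\alpha(\nu)\,\G(\nu+i0)^{\dagger}\mathbf{e}
\end{equation}
as an $L^{2}$ limit. The spectral density of $u$ is $(\omega/\pi)\im\langle\mathbf{e},\G\mathbf{e}\rangle$. Subtracting that of $Su$, the density of $Qu$ is $(\omega/\pi)\langle\mathbf{e},\mathcal{R}\mathbf{e}\rangle$ for almost every $\omega$, with
\begin{equation}
\mathcal{R}=\im\G-\omega^{2}\G\,(\im\varepsilon)\,\G^{\dagger}.
\label{defect}
\end{equation}
The steady electric Hadamard propagator has therefore the spectral density
\begin{equation}
\G_{\rm H}(\omega)=\frac{\omega^{3}}{\pi}\G\,(\Theta\im\varepsilon)\,\G^{\dagger}+\frac{\omega}{\pi}\Theta_{0}\,\mathcal{R}.
\label{Hadamard}
\end{equation}

The first term is the one used in Lifshitz theory. The equation $\mathcal{R}=0$ is the identity on which the Langevin noise formalism rests \cite{DKW}, and for finite bodies $\mathcal{R}$ is the far-field term of Ref.~\cite{Ciattoni1}. If $\mathcal{R}=0$, every $u\in Q\Hs_{I}$ has $\E(t)\equiv0$. Then $\|\psi(t)\|$ is constant and tends to zero, and $\B$ is static, so $u=0$. Hence the following are equivalent: $Q=0$, $\mathcal{R}=0$, and the limit of $Z$ is independent of the field's initial state for all sources. In that case we say that the initial state is \emph{forgotten}.

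When $Q\neq0$, the effect is seen locally. Let $0\ne u\in Q\Hs_{I}$. Choose $\varphi=1$ near $I$, supported in $|\omega|<2\omega_{I}$ on the same side of zero as $I$. By (\ref{samefreq}),
\begin{equation}
w(t)-\varphi(L_{0})w(t)\to0 .
\label{equi}
\end{equation}
In the range of $\varphi(L_{0})$ the spatial Fourier transforms of $\E$ and $\B$ have equal modulus, so $\|\E(t)\|^{2}\to\|u\|^{2}/2$. Suppose that the vacuum region is open and connected. There $\E$ solves the wave equation. If it vanished at all times in one ball, it would vanish in the whole region by Holmgren's uniqueness theorem, and (\ref{decay}) would give $\E(t)\to0$. Thus the steady electric correlations in every ball of such a region depend on $T_{0}$.

\subsection{Independence of the Material}\label{SecMaterial}

We call a bounded field $w(t)=(\E,\B)$, $t\ge t_{0}$, an \emph{escaping wave} in the band $I$ if it is asymptotically in that band and
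\begin{gather}
\dot{w}=iL_{0}w+(\mathbf{j},0)+h,\qquad\mathbf{j}=1_{M}\mathbf{j},\nonumber\\
\int_{t_{0}}^{\infty}dt\left(\|\mathbf{j}\|^{2}+\|1_{M}\E\|^{2}+\|h\|\right)<\infty .
\label{escape}
\end{gather}
This definition involves only the vacuum Maxwell equations and the set $M$.

By (\ref{smooth}), the field part of $e^{iLt}u$ is an escaping wave for every $u\in\Hs_{I}$. Conversely, for an escaping wave, $\tilde{u}=(w,0)$ solves (\ref{approx}) with $\mathbf{e}=1_{M}\E$. Its matter component is zero, so the vector $u$ in (\ref{match}) has $Su=0$. Thus
\begin{equation}
(w(t),0)-e^{iLt}u\to0\quad\text{for some }u\in Q\Hs_{I}.
\label{escapeQ}
\end{equation}

Now let $L'$ and $Q'$ correspond to another material obeying (\ref{M1})--(\ref{M3}) on the same set. Combining both statements, $\lim e^{-iL't}e^{iLt}$ exists on $Q\Hs_{I}$ and maps it isometrically into the corresponding space for $L'$. It intertwines the two evolutions, and exchanging the materials gives its inverse. This is our second result.

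\emph{The restrictions of $L$ and $L'$ to the ranges of $Q$ and $Q'$ are unitarily equivalent. In particular, the bands in which the initial state is forgotten depend only on $M$.}

For example, suppose that the vacuum contains an open cone. Take a free wave packet with smooth, compactly supported Fourier transform, frequencies in $I$, and group velocities pointing strictly inside the cone. By nonstationary phase, $\|1_{M}\E(t)\|$ decays faster than any power. The packet is an escaping wave, so $Q\Hs_{I}\ne\{0\}$ in every band. This recovers the known cases of finite bodies and slabs. We now turn to vacuum regions that contain no cone.

\section{Steady State of the EM Field in a Widening Gap or Channel}

We write $\x=(\y,\x')$ with $\y\in\R^{d}$, $\x'\in\R^{3-d}$, and $r=|\x'|$. For $d=1$, the region $|\y|<a(r)$ is a gap between two facing bodies. For $d=2$, it is a circular channel through an infinite medium. Let $a$ be smooth and positive on $[0,\infty)$, and suppose that, as $r\to\infty$,
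\begin{equation}
\frac{ra'}{a}\to\gamma\in[0,1),\qquad a^{(k)}=O\Big(\frac{a}{r^{k}}\Big)\quad(k\le4).
\label{profile}
\end{equation}
We assume that for some $s_{0}\ge0$, outside a bounded set,
\begin{equation}
\{|\y|>a(r)+s_{0}\}\subset M\subset\{|\y|>a(r)-s_{0}\}.
\label{walls}
\end{equation}
The walls may thus have any roughness of bounded height, and any bodies may be placed in a bounded region.

It is convenient to use a reference surface lying inside the matter. We put
\begin{equation}
b=a+s_{0}+5,\qquad\sigma=b(r)-|\y|.
\end{equation}
The function $b$ also obeys (\ref{profile}), so $b=r^{\gamma+o(1)}$, and $\int^{\infty}b^{-3}$ converges exactly when $\int^{\infty}a^{-3}$ does. Outside a bounded set,
\begin{equation}
\{\sigma<5\}\subset M\subset\{\sigma<2s_{0}+5\}.
\label{walls2}
\end{equation}
We work in $D_{R}=\{r>R,\ \sigma>1\}$ with $R$ large, where $1\le|\nabla\sigma|<2$. In this Section, $c$ and $C$ do not depend on $R$.

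\subsection{The Wave Equation Between the Walls}

Let $v$ be a real scalar field in a domain $D$, vanishing on its boundary. Put $\square=\partial_{t}^{2}-\nabla^{2}$ and $\mathcal{E}=\frac{1}{2}(v_{t}^{2}+|\nabla v|^{2})$. Given time-independent functions $p,\ell$ and a vector field $\X$, which we call a multiplier $(p,\X,\ell)$, define
\begin{equation}
Y=\int_{D}\left[p\,\mathcal{E}+v_{t}(\X\cdot\nabla v+\ell v)\right].
\end{equation}
Integration by parts gives the Morawetz identity
\begin{align}
\dot{Y}={}&-\int_{D}K+\frac{1}{2}\int_{\partial D}(\X\cdot\mathbf{n})(\partial_{n}v)^{2}\nonumber\\
&+\int_{D}(\square v)(pv_{t}+\X\cdot\nabla v+\ell v),
\label{Morawetz}
\end{align}
where $\mathbf{n}$ is the outward normal and
\begin{align}
K={}&v_{t}\nabla p\cdot\nabla v+\partial_{j}X_{k}\,\partial_{j}v\,\partial_{k}v+v\nabla\ell\cdot\nabla v\nonumber\\
&+\left(\tfrac{1}{2}\nabla\cdot\X-\ell\right)(v_{t}^{2}-|\nabla v|^{2}).
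\label{K}
\end{align}
We will also use Poincar\'e's inequality on each cross section of $D_{R}$,
\begin{equation}
\int d\y\,v^{2}\le Cb^{2}\int d\y\,|\nabla_{\y}v|^{2}.
\label{Poincare}
\end{equation}

Our first multiplier controls the field near the walls. It is $(0,\X_{1},\ell_{1})$, with
\begin{gather}
\X_{1}=\nabla\Psi+N\frac{\y}{b},\qquad\ell_{1}=\tfrac{1}{2}\nabla\cdot\X_{1},\nonumber\\
\Psi=-\log(b^{2}-|\y|^{2}),
\end{gather}
and a constant $N$ to be chosen. We estimate the corresponding $K_{1}$ for $v\in C_{c}^{\infty}(D_{R})$. The result extends to $H_{0}^{1}(D_{R})$ by density.

The part $\nabla\Psi$ contributes the integral of $\partial_{j}\partial_{k}\Psi\,\partial_{j}v\,\partial_{k}v-\frac{1}{4}(\nabla^{4}\Psi)v^{2}$. With $\sigma_{+}=b+|\y|$ we have, for $\y\neq0$,
\begin{align}
\nabla\nabla\Psi={}&\frac{\nabla\sigma\nabla\sigma}{\sigma^{2}}+\frac{\nabla\sigma_{+}\nabla\sigma_{+}}{\sigma_{+}^{2}}+\Big(\frac{1}{\sigma}-\frac{1}{\sigma_{+}}\Big)\nabla\nabla|\y|\nonumber\\
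&-\Big(\frac{1}{\sigma}+\frac{1}{\sigma_{+}}\Big)\nabla\nabla b .
\end{align}
The second and third terms are nonnegative. The last one is $O(b/r^{2})$ and acts only on $\nabla'v$, the gradient in $\x'$.

For the fourth derivatives, put $q=|\y|/b$. A direct calculation gives
\begin{equation}
\sigma^{4}\nabla_{\y}^{4}\Psi=\begin{cases}6+6(1-q)^{4}/(1+q)^{4},&d=1,\\ 32(1+2q^{2})/(1+q)^{4},&d=2.\end{cases}
\end{equation}
Both expressions are continuous on $[0,1]$ and equal $6$ at $q=1$. The derivatives of order $k\ge1$ of $\Psi$, as a function of $(\y,b)$, are $O(\sigma^{-k})$. The derivatives of order $k$ of $b$ in $\x'$ are $O((b/r)^{k}\sigma^{1-k})$, because $\sigma\le b$. By the chain rule, the terms of $\nabla^{4}\Psi$ containing an $\x'$ derivative are $O(\sigma^{-4}b/r)$. For large $R$ it follows that
\begin{equation}
\nabla^{4}\Psi\le7\sigma^{-4}+Cb^{-4}.
\end{equation}

Since $\nabla^{2}|\y|\ge0$ as a distribution, we also have
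\begin{equation}
-\nabla\cdot(\sigma^{-3}\nabla\sigma)\ge(3-Cb^{2}/r^{2})\sigma^{-4}.
\end{equation}
We multiply by $v^{2}$, integrate by parts and use the Cauchy-Schwarz inequality. As $4/9<1/2$, for large $R$ we get the Hardy inequality
\begin{equation}
\int\frac{v^{2}}{\sigma^{4}}\le\frac{1}{2}\int\frac{(\nabla\sigma\cdot\nabla v)^{2}}{\sigma^{2}} .
\label{Hardy}
\end{equation}
The contribution of $\nabla\Psi$ is therefore at least
\begin{equation}
\frac{1}{8}\int\frac{(\nabla\sigma\cdot\nabla v)^{2}}{\sigma^{2}}-C\int\Big(\frac{v^{2}}{b^{4}}+\frac{b}{r^{2}}|\nabla'v|^{2}\Big).
\end{equation}

The field $\y/b$ contributes the density
\begin{equation}
\frac{|\nabla_{\y}v|^{2}}{b}-\frac{b'}{b^{2}}v_{r}\Big(\y\cdot\nabla_{\y}v+\frac{d}{2}v\Big).
\end{equation}
By (\ref{Poincare}), its integral is at least $c\int b^{-3}v^{2}-C\int br^{-2}v_{r}^{2}$. We fix $N$ large enough to absorb the term $v^{2}/b^{4}$, and obtain
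\begin{gather}
\int K_{1}\ge c\int m(v)-C\int\frac{b}{r^{2}}|\nabla'v|^{2},\nonumber\\
m(v)=\frac{(\nabla\sigma\cdot\nabla v)^{2}}{\sigma^{2}}+\frac{v^{2}}{\sigma^{4}}+\frac{v^{2}}{b^{3}} .
\label{barrier}
\end{gather}

We record two more properties. Since $\nabla\sigma_{+}=2\nabla b-\nabla\sigma$ and $\y/b=q(\nabla b-\nabla\sigma)$, the field $\X_{1}$ is a combination of $\nabla\sigma$ and $\nabla b$ with bounded coefficients. Also $|\ell_{1}|\le C(\sigma^{-2}+b^{-1})$, so $\|\ell_{1}v\|\le C\|\nabla v\|$ by (\ref{Poincare}) and (\ref{Hardy}).

\subsection{Slow Widening: Loss of the Initial Conditions}

Suppose that $\int^{\infty}b^{-3}=\infty$, which implies $\gamma\le1/3$. Let $u\in Q\Hs_{I}$ have bounded spectral density. By absolute continuity, such vectors span a dense subspace of the range of $Q$. To prove $Q=0$ it is enough to show that $u=0$.

Let $\kappa\ge0$ be a smooth radial function with unit integral, supported in the ball of radius $\min(1,1/(4\omega_{I}))$. Its Fourier transform is at least $1/2$ for $|\mathbf{k}|\le2\omega_{I}$. Denoting spatial convolution by $*$, Eq.~(\ref{equi}) gives
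\begin{equation}
\liminf_{t\to\infty}\|\kappa*\B(t)\|\ge\|u\|/3 .
\label{lower}
\end{equation}

Let $U$ be the real or imaginary part of a Cartesian component of $\kappa*\B$. It is bounded in $L^{2}(\R^{3})$ uniformly in time, as is each of its derivatives, and its frequencies obey $|\omega|\le\omega_{I}$. Maxwell's equations give $\square\B=\nabla\times\J\psi$. By (\ref{smooth}), $\square U$ belongs to $L^{2}(\R^{4})$, and it is supported within unit distance of $M$.

The functions $U$ and $\nabla U$ are square integrable in space and time over two kinds of regions. The first is the set $M_{1}$ of centers of unit balls contained in $M$. Indeed, $\B$ is the curl of the electric component of $e^{iLt}(iL)^{-1}u$, to which (\ref{smooth}) applies. The second is any bounded set. Indeed, the values of $\kappa*\B$ and of its derivatives have the form $\langle k_{\x},e^{iLt}u\rangle$ with $\|k_{\x}\|$ independent of $\x$. As in Ref.~\cite{Rosenblum}, Plancherel's theorem bounds $\int dt\,|\langle k_{\x},e^{iLt}u\rangle|^{2}$ by $2\pi\|k_{\x}\|^{2}$ times the supremum of the spectral density of $u$.

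Now put $v=\zeta_{1}(\sigma)\zeta_{2}(r)U$. The smooth cutoff $\zeta_{1}$ goes from $0$ to $1$ on $[2,3]$, and $\zeta_{2}$ does so on $[R+1,R+2]$. By (\ref{walls2}), $1-\zeta_{1}\zeta_{2}$ is supported in the union of $M_{1}$ and a bounded set. Hence
\begin{equation}
U-v\in L^{2}(\R^{4}),\qquad\square v\in L^{2}(\R^{4}),
\label{cut}
\end{equation}
and $\sigma$ is bounded on the support of $\square v$.

To make the time integrals finite, take a real Schwartz function $\theta$ with $\theta(0)=1$ and Fourier transform supported in $[-1,1]$. Set $v^{\tau}=\theta(t/\tau)v$ for $\tau\ge1$. We denote by $C_{*}$ constants that may depend on $u$ and $R$, but not on $\tau$. Then
\begin{equation}
\square v^{\tau}=\theta(t/\tau)\square v+h^{\tau},\qquad\int dt\,\|h^{\tau}\|\le C_{*}.
\end{equation}
At each point, $\int dt\,(v^{\tau}_{t})^{2}\le(\omega_{I}+1)^{2}\int dt\,(v^{\tau})^{2}$. Integrating (\ref{Morawetz}) over all times with the multiplier $(0,0,b^{-3})$ therefore gives
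\begin{equation}
\iint\frac{|\nabla v^{\tau}|^{2}}{b^{3}}\le C\iint\frac{(v^{\tau})^{2}}{b^{3}}+C_{*}.
\label{Cacc}
\end{equation}

We do the same with $(0,\X_{1},\ell_{1})$. The term $h^{\tau}$ contributes at most $C_{*}$. On the support of $\square v$, the structure of $\X_{1}$ gives
\begin{equation}
|\X_{1}\cdot\nabla v^{\tau}+\ell_{1}v^{\tau}|\le C_{*}\,m(v^{\tau})^{1/2}+C\frac{b}{r}|\nabla v^{\tau}|.
\end{equation}
Using (\ref{barrier}), (\ref{cut}), the Cauchy-Schwarz inequality and finally (\ref{Cacc}), we find
\begin{align}
\iint m(v^{\tau})&\le C\iint\frac{b^{2}}{r^{2}}|\nabla v^{\tau}|^{2}+C_{*}\nonumber\\
&\le C\Big(\sup_{r>R}\frac{b^{5}}{r^{2}}\Big)\iint m(v^{\tau})+C_{*}.
\end{align}
Since $b^{5}/r^{2}=r^{5\gamma-2+o(1)}\to0$, we can fix $R$ so that the first term is absorbed on the left. Letting $\tau\to\infty$, Fatou's lemma and (\ref{cut}) yield
\begin{equation}
\int dt\int d\x\,\frac{|\kappa*\B|^{2}}{b(r)^{3}}<\infty .
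\label{weighted}
\end{equation}

It remains to use causality. The density $|\E|^{2}+|\B|^{2}+\int d\nu\,|\psi|^{2}$ obeys a continuity equation with the Poynting flux, whose modulus does not exceed the density. Signals therefore travel at most with unit speed. Approximating $u$ by vectors of compact spatial support, we see that the norm of $\kappa*\B(t)$ in $|\x|>2t$ tends to zero. Eqs.~(\ref{lower}) and (\ref{weighted}) then imply that, if $u\neq0$,
\begin{equation}
\int^{\infty}dt\,\Big(\max_{r\le2t}b(r)\Big)^{-3}<\infty .
\end{equation}
For $\gamma>0$ the maximum is $b(2t)$ at large times, and for $\gamma=0$ it is $t^{o(1)}$. In both cases the integral diverges. Hence $u=0$, and $Q=0$.

\subsection{Fast Widening: Survival of the Initial Conditions}

Suppose now that $\int^{\infty}b^{-3}<\infty$, so that $1/3\le\gamma<1$. We will construct a nonzero escaping wave in any band. The first step is to show that a wave confined by reflecting walls at $\sigma=1$ has a square integrable normal derivative on them.

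Fix $0<\delta<1-\gamma$, and define
\begin{gather}
p=4b^{2}\int_{r}^{\infty}\frac{dr'}{b(r')^{3}},\qquad F=p-r^{-\delta},\nonumber\\
G=\frac{pb'-1}{b},\qquad\X_{2}=F\,\hat{\mathbf{r}}+G\,\y,\nonumber\\
\ell_{2}=\frac{1}{2}\Big[(2-d)\frac{F}{r}+d\,G\Big],
\end{gather}
where $\hat{\mathbf{r}}=\x'/r$. The convergence of the integral is exactly what allows us to define $p$. It satisfies
\begin{equation}
bp'=2pb'-4 .
\label{peq}
\end{equation}

Since $\gamma<1$, we can choose $\gamma_{1}>\gamma$ with $3\gamma_{1}-1<2\gamma$. For large $r$ and $r'\ge r$ we have $b(r')\le b(r)(r'/r)^{\gamma_{1}}$, whence $p\ge4r/[(3\gamma_{1}-1)b]$. Inserted in (\ref{peq}), this gives $p'\ge c/b$. On the other hand $p\le r^{1-\gamma+o(1)}$. For $\gamma>1/3$ this follows by integration, and for $\gamma=1/3$ from $p\le Cb^{2}$. All in all, for large $r$ we have $p=r^{1-\gamma+o(1)}$ and
\begin{gather}
\frac{c}{b}\le p'\le\frac{Cp}{r},\qquad|G|+|\ell_{2}|\le\frac{Cp}{r},\nonumber\\
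|G'|+|\ell_{2}'|\le\frac{Cp}{r^{2}} .
\label{pbounds}
\end{gather}

For the multiplier $(p,\X_{2},\ell_{2})$ we have $\frac{1}{2}\nabla\cdot\X_{2}-\ell_{2}=F'/2$. Let $\nabla_{\!\angle}$ be the angular part of $\nabla'$, which is absent for $d=2$. Eq.~(\ref{K}) becomes
\begin{align}
K_{2}={}&\frac{p'}{2}(v_{t}+v_{r})^{2}+\frac{\delta}{2r^{1+\delta}}(v_{t}^{2}+v_{r}^{2})\nonumber\\
&+\Big(\frac{F}{r}-\frac{F'}{2}\Big)|\nabla_{\!\angle}v|^{2}+\Big(G-\frac{F'}{2}\Big)|\nabla_{\y}v|^{2}\nonumber\\
&+v_{r}\left(G'\,\y\cdot\nabla_{\y}v+\ell_{2}'v\right).
\label{K2}
\end{align}
By (\ref{peq}), the coefficients in the second line are
\begin{gather}
\frac{F}{r}-\frac{F'}{2}=\frac{p}{r}\Big(1-\frac{rb'}{b}\Big)+\frac{2}{b}+O(r^{-1-\delta}),\nonumber\\
G-\frac{F'}{2}=\frac{1}{b}+O(r^{-1-\delta}).
\end{gather}
Both exceed $1/(2b)$ for large $r$. By (\ref{Poincare}) and (\ref{pbounds}), the integral of the last line of (\ref{K2}) is bounded in modulus by
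\begin{equation}
\int\Big(\frac{|\nabla_{\y}v|^{2}}{4b}+C\frac{p^{2}b^{3}}{r^{4}}v_{r}^{2}\Big),
\end{equation}
and $p^{2}b^{3}/r^{4}=r^{\gamma-2+o(1)}=o(r^{-1-\delta})$. We introduce
\begin{equation}
\mathcal{E}_{+}=\mathcal{E}+v_{t}v_{r}=\frac{(v_{t}+v_{r})^{2}+|\nabla_{\!\angle}v|^{2}+|\nabla_{\y}v|^{2}}{2}.
\end{equation}
For large $R$ we have shown that
\begin{equation}
\int K_{2}\ge c\int\Big(\frac{\mathcal{E}_{+}}{b}+\frac{v_{r}^{2}}{r^{1+\delta}}\Big).
\label{K2pos}
\end{equation}

We now use $(p,\X,\ell)$ with $\X=\X_{2}+\mu\X_{1}$ and $\ell=\ell_{2}+\mu\ell_{1}$, where $\mu>0$ is fixed so that $\mu|\X_{1}|\le1/4$. The negative term in (\ref{barrier}) has weight $b/r^{2}=o(r^{-1-\delta})$, so it is absorbed by (\ref{K2pos}) for large $R$.

The boundary term has a favorable sign. On the wall $\sigma=1$ the outward normal is $-\nabla\sigma/|\nabla\sigma|$, and
\begin{equation}
-\X_{2}\cdot\nabla\sigma=G(b-1)-Fb'=-1-G+\frac{b'}{r^{\delta}}\to-1 .
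\end{equation}
On $r=R$ we have $\X_{2}\cdot\mathbf{n}=-F(R)$, which tends to $-\infty$. Thus $\X\cdot\mathbf{n}\le-1/2$ on both faces for large $R$, which we now fix. We round off the convex edge between the faces in a small neighborhood, keeping the axial symmetry. The new normals are arbitrarily close to normalized convex combinations of the old ones. We obtain a smooth domain $D\subset D_{R}$ with $\X\cdot\mathbf{n}\le-1/4$ on $\partial D$.

Finally, $Y$ is bounded below in terms of the energy. We write it as
\begin{align}
Y=\int\big[&p\,\mathcal{E}_{+}+v_{t}(G\,\y\cdot\nabla_{\y}v+\ell_{2}v)\nonumber\\
&+v_{t}(\mu\X_{1}\cdot\nabla v+\mu\ell_{1}v-r^{-\delta}v_{r})\big].
\end{align}
The second line contributes at most $C\int\mathcal{E}$ in modulus. By (\ref{Poincare}) and (\ref{pbounds}), the second term of the first line contributes at most $\int[\frac{p}{2}|\nabla_{\y}v|^{2}+Cpb^{2}r^{-2}v_{t}^{2}]$. Since $pb^{2}/r^{2}=r^{\gamma-1+o(1)}$ is bounded, $Y\ge-C\int\mathcal{E}$.

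Let $v$ solve $\square v=0$ in $D$ with Dirichlet conditions and initial data in $C_{c}^{\infty}(D)$. It is smooth and has bounded support at each time, its energy is conserved, and $Y(0)$ is finite. Integrating (\ref{Morawetz}) we obtain
\begin{equation}
\int_{0}^{\infty}\!dt\,\Big[\int_{D}\Big(\frac{\mathcal{E}_{+}}{b}+\frac{v^{2}}{\sigma^{4}}\Big)+\int_{\partial D}(\partial_{n}v)^{2}\Big]<\infty .
\label{flux}
\end{equation}
The last two terms are also integrable over $t<0$, by time reversal, and the first is bounded at all times by the energy. By Young's inequality, (\ref{flux}) therefore remains true after convolving $v$ in time with a Schwartz function.

A solution obeying (\ref{flux}) leaves the inner region at a definite rate. Local energy conservation gives, for $t\ge1$,
\begin{equation}
\frac{d}{dt}\int_{r<t}t^{\delta-1}(t-r)\,\mathcal{E}\le t^{\delta-1}\int_{r<t}\mathcal{E}_{+}\le C\int\frac{\mathcal{E}_{+}}{b},
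\end{equation}
because $t^{\delta-1}\le r^{\delta-1}\le C/b$ for $r<t$. The right side is integrable in time, so
\begin{equation}
\int_{r<t/2}\mathcal{E}=O(t^{-\delta}).
\label{leave}
\end{equation}

We can now build the Maxwell field. Let $(\rho,\phi,z)$ be cylindrical coordinates about the symmetry axis of $D$, and consider azimuthal fields $A(\rho,z)\hat{\boldsymbol{\phi}}$. These are the fields that are invariant under rotations about the axis and odd under reflections in planes containing it. They are divergence free. Their class is preserved by convolution with $\kappa$, by multiplication with functions of $r$, and by the operator $\Lambda^{2}=-\nabla^{2}$ with Dirichlet conditions on each Cartesian component.

On this class the spectrum of $\Lambda$ is $[0,\infty)$. Indeed, since $b\to\infty$, the meridian section of $D$ contains arbitrarily large discs far from the axis. Cutting off $\rho^{-1/2}e^{i\omega z}\hat{\boldsymbol{\phi}}$ smoothly to these discs gives approximate eigenfunctions. Given a band $I\subset(0,\infty)$, we can therefore choose $\varphi\in C_{c}^{\infty}$ supported in $I$ and an azimuthal $\A_{0}\in C_{c}^{\infty}(D)^{3}$ such that
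\begin{equation}
\A(t)=e^{i\Lambda t}\varphi(\Lambda)\A_{0}\neq0 .
\end{equation}
Both $\A$ and $\dot{\A}$ are time convolutions of $\cos(\Lambda t)\A_{0}$ with Schwartz functions. The real and imaginary parts of their components thus obey (\ref{flux}) and (\ref{leave}).

We extend $\A$ by zero outside $D$. Let $\chi=\chi(r/t)$ be smooth, equal to $0$ for $r<t/4$ and to $1$ for $r>t/2$. For large $t$ we define
\begin{equation}
\widetilde{\A}=\kappa*(\chi\A),\qquad w=(\partial_{t}\widetilde{\A},\nabla\times\widetilde{\A}).
\end{equation}
Since $\nabla\cdot\widetilde{\A}=0$, we have $\dot{w}=iL_{0}w+(\square\widetilde{\A},0)$, with
\begin{equation}
\square\widetilde{\A}=\kappa*\left(\chi\,\partial_{n}\A\,\delta_{\partial D}\right)+\kappa*\left([\square,\chi]\A\right).
\label{source}
\end{equation}
Here $\delta_{\partial D}$ is the surface measure. We check the conditions (\ref{escape}) in turn.

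For large $t$, $\chi$ vanishes near the inner face and the rounded edge. The first term of (\ref{source}) is then supported in $\sigma<3$, which lies in $M$. The area of $\partial D$ inside a unit ball is uniformly bounded, so convolution with $\kappa$ maps $L^{2}(\partial D)$ boundedly into $L^{2}(\R^{3})$. By (\ref{flux}), this term is an admissible current $\mathbf{j}$.

The first derivatives of $\chi$ are $O(t^{-1})$ and supported in $r\le t/2$, its second derivatives are $O(t^{-2})$, and $\|\A(t)\|$ is constant. By (\ref{leave}), the second term of (\ref{source}) has norm $O(t^{-1-\delta/2})$. It is an admissible $h$.

By (\ref{walls2}), the electric field on $M$ involves $\A$ and $\dot{\A}$ only where $\sigma<2s_{0}+7$. It is square integrable in space and time because of the term $v^{2}/\sigma^{4}$ in (\ref{flux}).

Lastly, (\ref{leave}) shows that $w-\kappa*(\dot{\A},\nabla\times\A)\to0$, so $w$ is asymptotically in the band $I$. It does not tend to zero. Indeed $\|\nabla\dot{\A}\|\le\omega_{I}\|\dot{\A}\|$, so our choice of $\kappa$ gives $\|\kappa*\dot{\A}\|\ge\frac{3}{4}\|\dot{\A}\|$, which is a positive constant.

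Thus $w$ is an escaping wave, and (\ref{escapeQ}) gives a nonzero vector in $Q\Hs_{I}$. Negative bands follow by complex conjugation. Together with the previous subsection, this proves our main result.

\emph{Let the material obey (\ref{M1})--(\ref{M3}) and the geometry obey (\ref{profile}) and (\ref{walls}). If $\int^{\infty}a^{-3}dr=\infty$, then $Q=0$ and $\mathcal{R}=0$, and all initial field states obeying (\ref{moments}) lead to the same steady state, fixed by the baths alone. If $\int^{\infty}a^{-3}dr<\infty$, then $Q$ and $\mathcal{R}$ are nonzero in every band, and the steady state depends on the initial temperature of the field.}

\section{Conclusions and Open Problems}

We have obtained the long-time limit of the CTP generating functional for absorbing anisotropic matter of arbitrary shape. The contribution of the field's initial conditions is carried by the projection $Q$. Its spectral density is the defect (\ref{defect}) in the Green tensor identity, and its presence depends only on the region occupied by the matter.

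For widening gaps and channels the outcome is decided by Eq.~(\ref{criterion}). Taking $a$ constant and $s_{0}>a$, the initial state is forgotten whenever the matter contains two facing half-spaces, whatever bodies, gratings or roughness lie between them. The geometries of Refs.~\cite{RL,LMRT} are special cases. For $a=(1+r)^{\gamma}$ with $\gamma\ge0$, the initial state is forgotten if and only if $\gamma\le1/3$, the range $\gamma\ge1$ being covered by the cone argument of Sec.~\ref{SecMaterial}. At the threshold, if $a=r^{1/3}(\log r)^{\beta}$ for large $r$, it is forgotten if and only if $\beta\le1/3$.

Two natural expectations therefore fail. For $0<\gamma\le1/3$ the vacuum contains arbitrarily large balls, and yet no memory remains. For $1/3<\gamma<1$ the vacuum subtends zero solid angle at infinity, and yet the matter sources do not determine the steady field. The physical reason is that an absorbing wall reflects almost perfectly at grazing incidence, and the widening makes the incidence more and more grazing. In this second range, a nonequilibrium calculation of field correlations needs the temperature of the incoming radiation as well as those of the bodies, as Eq.~(\ref{Hadamard}) shows.

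Our statements concern smeared fields. We have not treated the renormalized coincidence limit that defines the Maxwell tensor, nor estimated the size of $\mathcal{R}$ or the rate of convergence. The geometric criterion uses the regularity (\ref{profile}), and it leaves out profiles such as $a=r/\log r$. Conductors, magnetic or spatially dispersive media, and an explicit criterion for arbitrary sets $M$ also remain open.

\end{document}
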